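\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newcommand{\kw}[1]{\textnormal{\textbf{#1}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Tid}{\mathsf{Tid}}
\newcommand{\ARM}{\mathsf{ARM}}
\newcommand{\RV}{\mathsf{RV}}
\newcommand{\SIM}{\mathsf{SIM}}
\newcommand{\arch}{\mathit{arch}}
\newcommand{\Ini}{\mathsf{Ini}}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\pln}{\mathsf{pln}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\msg}[3]{\langle #1:=#2\rangle_{#3}}
\newcommand{\vw}[1]{v_{\mathit{#1}}}
\newcommand{\prom}{\mathit{prom}}
\newcommand{\regs}{\mathit{regs}}
\newcommand{\coh}{\mathit{coh}}
\newcommand{\fwd}{\mathit{fwd}}
\newcommand{\xcl}{\mathit{xcl}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
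\newcommand{\free}{\mathit{free}}
\newcommand{\ff}{\mathit{ff}}
\newcommand{\tm}{\mathit{time}}
\newcommand{\view}{\mathit{view}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\ex}{\mathit{ex}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\up}{\mathrel{{\sqcup}{=}}}
\newcommand{\opt}[2]{(#1\mathbin{?}#2)}
\newcommand{\flow}{\twoheadrightarrow}
\newcommand{\rstr}[1]{\stackrel{#1}{\dashrightarrow}}
\newcommand{\trip}[3]{[#1]\;#2\;[#3]}

\title{A Complete Reachability Logic for Promising-ARM/RISC-V}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Promising semantics explain the out-of-order stores of ARMv8 and RISC-V by
letting a thread announce a write before executing it. For a simplified
semantics of this kind, Wehrheim, Bargmann and Dongol proposed a compositional
reachability logic whose assertions are event structures. Their completeness
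theorem says that every final state lies in some provable postcondition. We
strengthen it in two directions. First, we give a sound and complete calculus for
the whole Promising-ARM/RISC-V model, including address dependencies,
forwarding, weak fences, release/acquire accesses and exclusives. Second, for
finite value domains we prove that \emph{every valid triple} has a finite,
checkable derivation, and that validity is decidable. This holds for programs
with arbitrary loops, in environments that perform arbitrarily many writes. No
effective calculus has this property for unbounded integers, or for assertions
that allow unboundedly many fulfilled writes. Our results also cover the
simplified semantics, where they repair a failure of the earlier completeness
theorem.
\end{abstract}

\section{Introduction}

Weak memory models are described either by axioms on whole executions or by
abstract machines. Among the machines, those based on
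\emph{promises}~\cite{Kang17} execute each thread in program order, but let it
place a write in memory early and \emph{fulfill} it later. Pulte et
al.~\cite{Pulte19} gave such a machine for ARMv8 and RISC-V and proved it
equivalent to the axiomatic models of these architectures.

This paper is about proof calculi for \emph{reachability} in that machine. As in
reverse Hoare logic~\cite{VK11} and incorrectness logic~\cite{OHearn20}, a triple
$\trip{P}{C}{Q}$ states that every state in $Q$ can be reached by running $C$ from
some state in $P$. Wehrheim, Bargmann and Dongol~\cite{WBD} introduced a calculus
of this kind for promises. Each thread is verified separately, with event
structures as assertions, and the resulting structures are then composed. Their
main results are soundness and completeness.

These results are limited in two ways. The first is the memory model. It keeps
the loads of a thread in order, has one kind of fence, and has no computed
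addresses, forwarding, release/acquire accesses or exclusives. The second is the
notion of completeness, which concerns one final state of a closed program at a
time. An assertion for a thread describes infinitely many states, since it leaves
open what the other threads write, and different states may need different paths
through the thread's loops. Having a proof for each state therefore does not give a
proof of the triple. The usual remedy is an infinitary rule or infinite
disjunctions, together with an oracle for entailment. We show that over finite
value domains none of these is needed.

\smallskip\noindent\textit{Contributions.}
All results hold for ARMv8, for RISC-V and for the model of~\cite{WBD}.
(1)~We give a compositional calculus that is sound, and complete for final states,
over any value domain (Theorems~\ref{thm:sound} and~\ref{thm:final}). This needs a
new treatment of loads even in the simplified model, because the calculus
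of~\cite{WBD} misses a sequentially consistent outcome.
(2)~For finite value domains, we show that the states reachable with at most $s$
successful stores per thread form a finite, computable assertion, however long the
loops run (Theorem~\ref{thm:post}).
(3)~We deduce our main result: a triple is valid if and only if it is derivable,
and validity is decidable (Theorem~\ref{thm:main}).
(4)~We show that this fails for every effective calculus if values are unbounded,
or if assertions need not name the fulfilled writes (Theorem~\ref{thm:limits}).

\smallskip\noindent\textit{Overview.}
Section~\ref{sec:mot} illustrates the two main difficulties.
Section~\ref{sec:sem} defines the memory models and Section~\ref{sec:es} the event
structures. Section~\ref{sec:reason} gives the calculus and states the theorems.
The appendix contains further examples and all proofs.

\section{Motivating Examples}\label{sec:mot}

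Consider store buffering with full barriers, where all locations start at $0$.
\[
\begin{array}{l@{\quad}||@{\quad}l}
\textbf{Thread }1 & \textbf{Thread }2\\
\kw{store}\,[y]\,1; & \kw{store}\,[x]\,1;\\
\kw{dmb}; & \kw{dmb};\\
a:=\kw{load}\,[x] & b:=\kw{load}\,[y]
\end{array}
\]
Running Thread~2 and then Thread~1 gives $a=1$, $b=0$ and the memory
$\msg{x}{1}{2}\,\msg{y}{1}{1}$. In the calculus of~\cite{WBD}, the value $a=1$ can
only come from the rule \textsc{PR-ReadNew}. That rule places the new read event
after the last fence, and hence after the write to $y$. A memory matching an
assertion must respect this order, so it has $\msg{y}{1}{1}$ before
$\msg{x}{1}{2}$. No provable postcondition therefore contains the state above, and
Theorem~2 of the arXiv version of~\cite{WBD} does not hold as stated.

The fence only requires that the write being read is not \emph{overwritten} by the
time of the write to $y$. We express this by a restriction $d\rstr{x}e$, which
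forbids writes to $x$ after $d$ and up to $e$, and does not order $d$ and $e$. Our
rules give
\[
\cE_1:\ \ e_2{:}\msg{x}{1}{2}\ \rstr{x}\ e_1{:}\msg{y}{1}{1}
\qquad\qquad
\cE_2:\ \ e_\ini\ \rstr{y}\ f{:}\msg{x}{1}{2}
\]
where $e_1$ and $f$ are fulfilled by their threads and $e_2$ is the write that
Thread~1 expects to read. Giving $e_2$ and $f$ timestamp~1 and $e_1$ timestamp~2
satisfies both structures and proves the outcome.

The second difficulty is loops. Consider the list traversal
\[
a:=\kw{load}\,[x];\ \ \kw{while}\ a\neq0\ \kw{do}\ a:=\kw{load}\,[a].
\]
If other threads keep relinking the list, it has arbitrarily long terminating runs.
Each iteration passes a value and a dependency to the next. The thread is not
finite-state even over a finite value domain, since its state contains timestamps.
To prove a triple with finitely many unrollings, we must shorten a run without
changing the memory or the final timestamps, and to a length that does not depend
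on the memory. Lemma~\ref{lem:short} shows that this is always possible.

\section{A Promising Semantics for ARMv8 and RISC-V}\label{sec:sem}

We define three models together, selected by $\arch\in\{\ARM,\RV,\SIM\}$. The first
two are those of~\cite{Pulte19}, and the third contains the simplified model
of~\cite{WBD}.

\smallskip\noindent{\em Syntax.}
Let $\Val\supseteq\{0,1\}$ be the set of values. Addresses are values, so
$\Loc=\Val$. The set $\Tid$ of thread identifiers is finite, and each thread has its
own copy of a finite set $\Reg$ of registers. Expressions $\eta$ are built from
values and registers by total computable operators.
\begin{align*}
st ::={}& a:=\eta \mid \kw{asm}\ \eta \mid a:=\kw{load}^{\ex}_{rk}\,[\eta]
 \mid a:=\kw{store}^{\ex}_{wk}\,[\eta]\,\eta' \mid \kw{fence}_{K,K'} \mid \kw{isb}\\
S ::={}& \kw{skip}\mid st\mid S;S\mid S+S\mid S^*
\end{align*}
The Boolean $\ex$ marks exclusive accesses,
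$rk\in\{\pln,\mathsf{wacq},\mathsf{acq}\}$,
$wk\in\{\pln,\mathsf{wrel},\mathsf{rel}\}$, and
$K,K'\subseteq\{\mathsf R,\mathsf W\}$. We omit the annotations of plain
non-exclusive accesses, and the unused register of a non-exclusive store. We write
$\kw{dmb}$ for the fence with $K=K'=\{\mathsf R,\mathsf W\}$. Conditionals and loops
are encoded with $\kw{asm}$ as usual.

A sequential program $S$ is a regular expression over atomic statements. Its words
are its \emph{paths}, and we take the states of a finite automaton for them as its
control states. A concurrent program $C=S_1\|\dots\|S_n$ assigns $S_i$ to thread
$\tau_i$, where the $\tau_i\in\Tid$ are distinct.

\smallskip\noindent{\em Timestamped state.}
A \emph{memory} $M$ is a finite sequence $M(1),\dots,M(|M|)$ of messages
$\msg{x}{\kappa}{\tau}$. Timestamp $0$ stands for the initial value $0$ of every
location. We write $M_\tau$ for the set of timestamps of messages of $\tau$, and call
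a message with location $x$ an \emph{$x$-message}. A \emph{view} is a timestamp, and
$\sqcup$ is maximum. A \emph{thread state} $ts$ of $\tau$ consists of
\begin{itemize}
\item a set $\prom\subseteq M_\tau$ of open promises;
\item a value and a view $\regs(a)=\kappa@v$ for each register, and a view $\coh(x)$
for each location;
\item six views $\vw{rOld},\vw{wOld},\vw{rNew},\vw{wNew},\vw{CAP},\vw{Rel}$;
\item a forwarding record $\fwd(x)=(\tm,\view,\ex)$ for each location;
\item a reservation $\xcl$, which is $\none$ or a record $(\loc,\tm,\view)$.
\end{itemize}
In the initial state $ts_\ini$ all values and timestamps are $0$, all flags are
false, $\prom=\emptyset$ and $\xcl=\none$. An expression evaluates to
$\sem\eta=\kappa@v$, where $v$ is the join of the views of its registers.

For $L\subseteq\Loc\times\Tid$, the predicate $\free(L,t,t')$ says that no message
$\msg{x}{\kappa}{\tau}$ with $(x,\tau)\in L$ has its timestamp in $(t,t']$. It is
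true if $t'\le t$. In place of $L$ we write $x$ for $\{x\}\times\Tid$, and
$x\backslash\tau$ for $\{x\}\times(\Tid\setminus\{\tau\})$.
Figure~\ref{fig:sem} gives the steps of a thread. There $\opt{c}{v}$ is $v$ if $c$
holds and $0$ otherwise, and $v\up u$ abbreviates $v:=v\sqcup u$.

\begin{figure}[t]
\small
\begin{description}
\item[\normalfont\textsc{Read}] $a:=\kw{load}^{\ex}_{rk}\,[\eta]$, with $\sem\eta=x@u$.
Choose $t$ with $M(t)=\msg{x}{\kappa}{\tau'}$, or $t=0$ and $\kappa=0$. Require
$\free(x,t,\pre\sqcup\coh(x))$, where
\[\pre=u\sqcup\vw{rNew}\sqcup\opt{rk=\mathsf{acq}}{\vw{Rel}}.\]
The load is \emph{forwarded} if $t=\fwd(x).\tm$, $\arch\ne\SIM$, and $\fwd(x).\ex$
implies $\arch=\ARM\wedge rk=\pln$. Let $\post=\pre\sqcup\fwd(x).\view$ if it is
forwarded, and $\post=\pre\sqcup t$ otherwise. Update
\begin{gather*}
\regs(a):=\kappa@\post,\quad \coh(x)\up\post\sqcup t,\quad \vw{rOld}\up\post,\quad \vw{CAP}\up u,\\
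\vw{rNew}\up\opt{rk\ne\pln\vee\arch=\SIM}{\post},\quad \vw{wNew}\up\opt{rk\ne\pln}{\post}.
\end{gather*}
If $\ex$, also set $\xcl:=(x,t,\post)$.

\item[\normalfont\textsc{Fulfill}] $a:=\kw{store}^{\ex}_{wk}\,[\eta]\,\eta'$, with
$\sem\eta=x@u$ and $\sem{\eta'}=\kappa@u'$. Choose $t\in\prom$ with
$M(t)=\msg{x}{\kappa}{\tau}$. Require $\pre\sqcup\coh(x)<t$, where
\begin{align*}
\pre={}&u\sqcup u'\sqcup\vw{wNew}\sqcup\vw{CAP}\sqcup\opt{wk\ne\pln}{\vw{rOld}\sqcup\vw{wOld}}\\
&{}\sqcup\opt{\ex\wedge\arch=\RV}{\xcl.\view}.
\end{align*}
If $\ex$, require $\xcl\ne\none$ and, when $\xcl.\loc=x$, also
$\free(x\backslash\tau,\xcl.\tm,t)$. Remove $t$ from $\prom$ and update
\begin{gather*}
\coh(x)\up t,\quad\vw{wOld}\up t,\quad\vw{CAP}\up u,\\
\vw{Rel}\up\opt{wk=\mathsf{rel}}{t},\quad \fwd(x):=(t,u\sqcup u',\ex).
\end{gather*}
If $\ex$, also set $\regs(a):=0@\opt{\arch=\RV}{t}$ and $\xcl:=\none$.

\item[\normalfont\textsc{Fail}] An exclusive store may instead just set
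$\regs(a):=1@0$ and $\xcl:=\none$.

\item[\normalfont\textsc{Fence}] $\kw{fence}_{K,K'}$. With
$v=\opt{\mathsf R\in K}{\vw{rOld}}\sqcup\opt{\mathsf W\in K}{\vw{wOld}}$, update
$\vw{rNew}\up\opt{\mathsf R\in K'}{v}$ and $\vw{wNew}\up\opt{\mathsf W\in K'}{v}$.

\item[\normalfont\textsc{Isb}] $\kw{isb}$. Update $\vw{rNew}\up\vw{CAP}$.

\item[\normalfont\textsc{Register}] $a:=\eta$, with $\sem\eta=\kappa@u$ and
$\regs(a)=\kappa'@u'$. Set $\regs(a):=\kappa@(u\sqcup\opt{\arch=\SIM}{u'})$.

\item[\normalfont\textsc{Assume}] $\kw{asm}\ \eta$, with $\sem\eta=\kappa@u$. Require
$\kappa\ne0$ and update $\vw{CAP}\up u$.
\end{description}
\caption{Steps of thread $\tau$ in memory $M$}\label{fig:sem}
\end{figure}

Besides these steps, a thread $\tau$ may \emph{promise}: it appends a message of its
own to $M$ and adds the timestamp to $\prom$. A thread is \emph{certified} if, running
alone, it can reach $\prom=\emptyset$ while fulfilling each new promise immediately.
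The machine starts with the empty memory and all threads in $ts_\ini$. It
interleaves steps and promises, each of which must leave the acting thread
certified. A \emph{final state} of $C$ is a pair $(M,\vec{ts})$ that the machine
reaches with all threads terminated and no open promises.

A \emph{run in $M$} is a sequence of steps of Fig.~\ref{fig:sem} by one thread in the
fixed memory $M$. It is a \emph{run of $S$} if its statements form a path of $S$.

Our presentation differs from~\cite{Pulte19} in two details. The reservation records
its location explicitly. Also, \textsc{Read} joins $t$ into $\coh(x)$. This changes
nothing in reachable states, where $t\le\post$ or $t=\fwd(x).\tm\le\coh(x)$. The model
of~\cite{WBD} is $\SIM$ restricted to $\kw{dmb}$ and to plain non-exclusive accesses
with constant addresses. Its views $\vw{read}$ and $v_C$ are $\vw{rNew}$ and
$\vw{CAP}$. The fence rules agree because
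$\vw{rOld}\sqcup\vw{wNew}\le\vw{rNew}\le\vw{rOld}\sqcup\vw{wOld}$ is invariant there.
Certification is more liberal in~\cite{WBD}, but this gives the same final states
(Lemma~\ref{lem:first}).

\section{Event Structures}\label{sec:es}

We take flows and location restrictions from~\cite{WBD}, with three changes. A
restriction does not imply a flow. Two events may denote the same message. Views are
recorded as sets of events, so no events are needed for fences, tests or registers.
Alternatives will be represented by sets of structures, so we also omit the conflict
relation.

\begin{definition}
An \emph{event structure} $\cE=(E,\ell,\Gamma,\sigma)$ over $\Theta\subseteq\Tid$
consists of
\begin{itemize}
\item a finite set $E$ of events containing $e_\ini$, and a labelling $\ell$ of the
other events by messages;
\item a finite set $\Gamma$ of \emph{flows} $d\flow e$, \emph{separations}
$d\not\approx e$ and \emph{restrictions} $d\rstr{L}e$, with $d,e\in E$ and
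$L\subseteq\Loc\times\Tid$ finite;
\item a \emph{symbolic state} $\sigma(\tau)$ for each $\tau\in\Theta$. This is a thread
state in which each view is a subset of $E$, each $\tm$ field is an event, and $\prom$
is replaced by a set $\ff$ of \emph{fulfilled} events, labelled by messages of $\tau$.
\end{itemize}
\end{definition}

The structure $\Ini$ has the single event $e_\ini$ and no constraints. Its symbolic
states are $ts_\ini$ with all views $\emptyset$, all $\tm$ fields $e_\ini$, and
$\ff=\emptyset$. In any structure, $\coh$ and $\fwd$ must have these initial entries
at all but finitely many locations.

\begin{definition}[Parallel composition]
Let $\cE_1$ and $\cE_2$ be structures over disjoint sets $\Theta_1$ and $\Theta_2$.
Rename events so that they share only $e_\ini$. Then $\cE_1\|\cE_2$ is their
componentwise union, a structure over $\Theta_1\cup\Theta_2$.
\end{definition}

\section{Reasoning}\label{sec:reason}

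\subsection{Semantics of Assertions}

A \emph{state} over $\Theta$ is a pair $(M,\vec{ts})$ of a memory and a thread state for
each $\tau\in\Theta$, with all timestamps at most $|M|$. The memory may contain messages
of any thread in $\Tid$. An \emph{embedding} of $\cE$ in $M$ is a map
$\psi:E\to\{0,\dots,|M|\}$ with $\psi(e_\ini)=0$, with $\psi(e)>0$ and
$M(\psi(e))=\ell(e)$ for all other events, and with
\[
\begin{array}{l@{\qquad}l}
\psi(d)<\psi(e) & \text{for each } d\flow e \text{ in }\Gamma,\\
\psi(d)\ne\psi(e) & \text{for each } d\not\approx e \text{ in }\Gamma,\\
\free(L,\psi(d),\psi(e)) & \text{for each } d\rstr{L}e \text{ in }\Gamma.
\end{array}
\]
It turns $\sigma$ into thread states $\psi(\sigma)$. A view $V$ becomes
$\psi(V)=\bigsqcup_{e\in V}\psi(e)$, a $\tm$ field $e$ becomes $\psi(e)$, and
$\prom=M_\tau\setminus\{\psi(e)\mid e\in\ff\}$. Let $\sem\cE$ be the set of all states
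$(M,\psi(\sigma))$ obtained in this way. An embedding of $\cE_1\|\cE_2$ is just a pair
of embeddings, so
\begin{equation}\label{eq:par}
(M,\vec{ts}_1\cup\vec{ts}_2)\in\sem{\cE_1\|\cE_2}\iff
(M,\vec{ts}_1)\in\sem{\cE_1}\text{ and }(M,\vec{ts}_2)\in\sem{\cE_2}.
\end{equation}

An \emph{assertion} $P$ is a finite set of structures over the same $\Theta$, and
$\sem P=\bigcup_{\cE\in P}\sem\cE$. We identify $\cE$ with $\{\cE\}$ and lift $\|$
elementwise. Let $P$ and $Q$ be assertions over a set containing the threads of $C$.
We say that $C$ \emph{leads} from $(M,\vec{ts})$ to $(M,\vec{ts}')$ if each $S_i$ has a
run in $M$ from $\vec{ts}(\tau_i)$ to $\vec{ts}'(\tau_i)$, and all other thread states
are unchanged. The triple $\trip PCQ$ is \emph{valid} if for every state in $\sem Q$
there is a state in $\sem P$ from which $C$ leads to it. As in~\cite{WBD}, the memory is
thus the one in which all promises have been made.

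A state over $\Theta$ is \emph{closed} if all its messages belong to threads in $\Theta$
and it has no open promises. In a closed state of $\sem\cE$, every message is the image
of a fulfilled event. There are therefore only finitely many such states, and they can
be enumerated. Finding one plays the role of the interference freedom test
of~\cite{WBD}.

\subsection{Proof Rules}

A \emph{symbolic step} $\cE\xrightarrow{st}_\tau\cE'$ applies a rule of
Fig.~\ref{fig:sem} to $\sigma(\tau)$. We read $\sqcup$ as $\cup$, the view $0$ as
$\emptyset$, and the timestamp $t$ as an event $e$, or as $\{e\}$ where it is used as a
view. Conditions on values, and the condition $\xcl\ne\none$, stay as they are. The
choice of $t$ and the conditions on it are replaced as follows.
\begin{description}
\item[\normalfont\textsc{Read}.] There are two options. Either $e=\fwd(x).\tm$, and the
test $t=\fwd(x).\tm$ counts as true. Or $e$ is $e_\ini$ or a fresh event, we add
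$e\not\approx\fwd(x).\tm$, and the test counts as false. In both cases $e$ must have a
label $\msg{x}{\kappa}{\tau'}$, or be $e_\ini$ with $\kappa=0$. We add $e\rstr{x}d$ for
all $d\in\pre\cup\coh(x)$.
\item[\normalfont\textsc{Fulfill}.] The event $e$ is fresh and labelled
$\msg{x}{\kappa}{\tau}$. We add $d\flow e$ for all $d\in\pre\cup\coh(x)$, and
$d\not\approx e$ for all $d\in\ff$. If $\ex$ holds and $\xcl.\loc=x$, we add
$\xcl.\tm\rstr{x\backslash\tau}e$. Finally, $e$ is put into $\ff$.
\end{description}
The other rules add no events and no constraints.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[Atom]{\cE\xrightarrow{st}_\tau\cE'}{\trip{\cE}{st}{\cE'}}
\and
\inferrule[Skip]{ }{\trip{P}{\kw{skip}}{P}}
\and
\inferrule[Sequence]{\trip{P}{S_1}{R}\\ \trip{R}{S_2}{Q}}{\trip{P}{S_1;S_2}{Q}}
\and
\inferrule[Choice]{\trip{P}{S_i}{Q}}{\trip{P}{S_1+S_2}{Q}}
\and
\inferrule[Iterate]{\trip{P}{S^k}{Q}}{\trip{P}{S^*}{Q}}
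\and
\inferrule[Parallel]{\trip{P_1}{C_1}{Q_1}\\ \trip{P_2}{C_2}{Q_2}}
 {\trip{P_1\|P_2}{C_1\|C_2}{Q_1\|Q_2}}
\and
\inferrule[Joint]{\trip{P}{C_1}{R}\\ \trip{R}{C_2}{Q}}{\trip{P}{C_1\|C_2}{Q}}
\and
\inferrule[Union]{\trip{P}{C}{Q_j}\quad(1\le j\le m)}{\trip{P}{C}{Q_1\cup\dots\cup Q_m}}
\and
\inferrule[Consequence]{\sem{P'}\subseteq\sem P\\ \trip{P'}{C}{Q'}\\ \sem Q\subseteq\sem{Q'}}
 {\trip PCQ}
\end{mathpar}
\caption{Proof rules. The first five concern a single thread $\tau$. Here $k,m\ge0$,
$S^0=\kw{skip}$ and $S^{k+1}=S;S^k$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the calculus. A \emph{proof outline} is a derivation that
uses only the first five rules. Rule \textsc{Parallel} combines triples over disjoint
sets of threads and has no further side condition. Rule \textsc{Joint} serves for
preconditions that relate the states of different threads.

\subsection{Soundness and Completeness}

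The following results hold in all three models and are proved in
Appendix~\ref{app:proofs}. The first two correspond to Theorems~1 and~2
of~\cite{WBD} and make no assumption on $\Val$. In them, $\Ini$ is taken over the
threads of $C$.

\begin{theorem}[Soundness]\label{thm:sound}
Every derivable triple is valid. If $\trip{\Ini}{C}{Q}$ is derivable, then every closed
state in $\sem Q$ is a final state of $C$.
\end{theorem}

\begin{theorem}[Completeness for final states]\label{thm:final}
For every final state of $S_1\|\dots\|S_n$ there are proof outlines
$\trip{\Ini}{S_i}{\cE_i}$ over $\{\tau_i\}$ such that the state is a closed state of
$\sem{\cE_1\|\dots\|\cE_n}$.
\end{theorem}

The next theorem removes the dependence of the proof on the state. It bounds neither
the number of loads and loop iterations nor the size of the memory.

\begin{theorem}[Finite postconditions]\label{thm:post}
Let $\Val$ be finite. From $P$, $C$ and $s\ge0$ one can compute an assertion
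$\Post_s(P,C)$ with the following properties.
\begin{enumerate}
\item It denotes exactly the states to which $C$ leads from $\sem P$ with at most $s$
\textsc{Fulfill} steps per thread.
\item The triple $\trip{P}{C}{\Post_s(P,C)}$ is derivable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Completeness for triples]\label{thm:main}
Let $\Val$ be finite. A triple $\trip PCQ$ is valid if and only if it is derivable.
Validity is decidable, and so is correctness of a derivation. If $C=S_1\|\dots\|S_n$
and $P=P_1\|\dots\|P_n$ with $P_i$ over $\{\tau_i\}$, then a valid triple follows from
single-thread triples $\trip{P_i}{S_i}{Q_i}$ by \textsc{Parallel} and one use of
\textsc{Consequence}.
\end{theorem}

Some programs have unbounded loops but boundedly many successful stores. Examples are
the traversal of Section~\ref{sec:mot}, and a lock acquisition that retries an
exclusive pair until it succeeds. For these, $\Post_s$ is the strongest postcondition,
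so it also settles which states are unreachable. It decides replaceability as well. Say
that $S$ \emph{refines} $S'$, as programs of thread $\tau$, if for every program $C$ of
other threads in $\Tid$, each final state of $S\|C$ has the same memory and register
values as some final state of $S'\|C$.

\begin{corollary}\label{cor:ref}
Let $\Val$ be finite. Given $S$, $S'$ and a bound $s$ on the number of \textsc{Fulfill}
steps in their runs from $\sem\Ini$, it is decidable whether $S$ refines $S'$.
\end{corollary}

Theorem~\ref{thm:main} uses two kinds of finiteness: there are finitely many values,
and an assertion names each fulfilled write. Neither can be dropped, whatever proof
rules are chosen.

\begin{theorem}[Limits]\label{thm:limits}
In each of the following settings, the set of valid single-thread triples
$\trip{\Ini}{S}{\cE}$ is not recursively enumerable. Hence no calculus with finite,
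checkable derivations is sound and complete for it.
\begin{enumerate}
\item $\Val=\mathbb N$, with successor, predecessor and (in)equality as operators.
\item $\Val=\{0,1\}$, and in place of $\ff$ a symbolic state may give an event $e$,
meaning $\prom=\{t\in M_\tau\mid t>\psi(e)\}$.
\end{enumerate}
\end{theorem}

\section{Related Work}

The closest work is~\cite{WBD}. From it we take the use of event structures as
under-approximate assertions, their interpretation by maps into memory, and the idea
that a thread assumes the promises it reads. The models $\ARM$ and $\RV$ are due to
Pulte et al.~\cite{Pulte19}. They also show that promises can be made first and that
certification does not affect outcomes. Lemma~\ref{lem:first} is a version of these
facts. We prove it because we need it for whole states and for all three models.
Describing a thread by its behaviour against an arbitrary sequence of environment
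writes is in the tradition of trace semantics~\cite{Brookes96}.

Our sequential and structural rules are those of reverse Hoare logic and incorrectness
logic~\cite{VK11,OHearn20}. Completeness in that line of work is relative to
entailment and relies on semantic or infinitary assertions. For example, Lee and
Nakazawa~\cite{LN25} admit infinite disjunctions. Concurrent incorrectness logics were
developed by Raad et al.~\cite{Raad22}, and Moine et al.~\cite{Mizzle} have recently
proved one complete. To our knowledge, neither treats promises. Safety logics for weak
memory include a separation logic for the promising semantics~\cite{SLR}, AxSL for
Arm~\cite{AxSL}, and the relatively complete invariance method of Alglave and
Cousot~\cite{AC17}.

Finite treatments of loops under weak memory are known for special classes of loops.
VSync~\cite{VSync} handles await loops whose failed iterations have no lasting effect.
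Kissig et al.~\cite{KRB26} give finitary event structures for episodic loops in C11,
which may read a register only after writing it in the same iteration.
Theorem~\ref{thm:post} bounds the number of successful stores instead. It allows values
and dependencies to pass between iterations, and it preserves all final views.

State reachability for finite-state programs is undecidable under several weak models,
including Promising~2.0~\cite{Abdulla21} and release/acquire without read-modify-write
operations~\cite{CP26}. Theorem~\ref{thm:main} concerns a different problem, since a
postcondition names the writes fulfilled by the program. It does not decide whether
given register values are reachable with some unknown number of stores.

\section{Conclusion}

We have given a compositional reachability calculus for Promising-ARM/RISC-V. It is
sound and captures every final state, and over finite value domains it proves every
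valid triple. Like the underlying model, it does not cover mixed-size accesses or
system features. Our bound on loop unrolling is exponential in the numbers of
registers and locations, and we leave the exact complexity of validity open.

\appendix
\section{Further Examples}

\paragraph*{MP -- Message passing.}
Consider
\[
\kw{store}\,[x]\,1;\ \kw{store}_{\mathsf{rel}}\,[y]\,1
\quad\big\|\quad
a:=\kw{load}\,[y];\ b:=\kw{load}\,[x].
\]
The writer gives $e_1{:}\msg{x}{1}{1}\flow e_2{:}\msg{y}{1}{1}$. For the outcome
$a=1\wedge b=0$, the reader first reads a fresh event $f{:}\msg{y}{1}{1}$ and then
$e_\ini$. Under $\ARM$ and $\RV$ the second load has $\pre=\emptyset$ and adds no
restriction. The embedding $e_1\mapsto1$, $e_2,f\mapsto2$ proves the outcome. If the first
load is an acquire, or the second address depends on $a$, or the model is $\SIM$, then
$f\in\pre$ and we obtain $e_\ini\rstr{x}f$. A closed state has
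$\psi(f)=\psi(e_2)>\psi(e_1)$, which violates this restriction.

\paragraph*{INC -- Atomic increments.}
Let threads $1$ and $2$ each run
$a:=\kw{load}^{\mathsf{true}}[x];\ b:=\kw{store}^{\mathsf{true}}[x]\,(a+1)$. If thread $i$
reads the initial value and succeeds, its structure contains
$e_\ini\rstr{x\backslash i}e_i{:}\msg{x}{1}{i}$. The two structures have no common
memory, since the later of $e_1$ and $e_2$ violates its restriction. So no increment is
lost.

\section{Proofs of Soundness and Completeness}\label{app:proofs}

\subsection{Properties of the Operational Semantics}

\begin{lemma}[Promises first]\label{lem:first}
A state $(M,\vec{ts})$ over the threads of $C$ is a final state of $C$ if and only if it
is closed and each $S_i$ has a run in $M$ from $ts_\ini[\prom\mapsto M_{\tau_i}]$ to
$\vec{ts}(\tau_i)$. This remains true if certification is weakened or dropped.
\end{lemma}

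\begin{proof}
A final state is closed. Each step of an execution leading to it takes place in a
prefix of $M$ and mentions only timestamps of that prefix, so it is also a step in $M$.
Putting a thread's later promises into $\prom$ from the start disables no step and
gives the same last state. This proves one direction without using certification.

Conversely, let the machine promise $M(1),M(2),\dots$ in order and then perform the given
runs one after another. Each step of a run is certified by the rest of that run. It
remains to certify the $k$th promise, made by $\tau$ say.

Call a timestamp \emph{low} if it is at most $k$, and \emph{high} otherwise. Let $\rho$
be the run of $\tau$, cut after its last fulfillment of a low timestamp. This last step
requires $\vw{CAP}$ and its own address view to be low, and $\vw{CAP}$ never decreases.
Hence all addresses and $\kw{asm}$ conditions in $\rho$ have low views.

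We build a certification $\rho'$ from the first $k$ messages of $M$. It executes the same
statements as $\rho$ by the same rules. Marking its components by primes, we maintain
the following invariants.
\begin{enumerate}
\item[(a)] A view that is low in $\rho$ is the same in $\rho'$. A register whose view is
low in $\rho$ has the same value in $\rho'$. The set $\prom'$ is the low part of $\prom$.
\item[(b)] $\fwd'(x).\ex=\fwd(x).\ex$. If $\fwd(x).\tm$ is low, it equals $\fwd'(x).\tm$,
and $\rho'$ has appended no $x$-message. Otherwise $\fwd'(x).\tm$ is the last $x$-message
in the memory of $\rho'$, and if $\fwd(x).\view$ is low, this message has the value of
$M(\fwd(x).\tm)$.
\item[(c)] Either both reservations are $\none$, or both have the same location $x$. In
the second case, either $\xcl'.\tm=\xcl.\tm$ is low, or no $x$-message of another thread
follows $\xcl'.\tm$ in the memory of $\rho'$.
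\end{enumerate}
They hold initially. By (a), both runs use the same addresses and pass the same
$\kw{asm}$ tests. A join is low only if all its arguments are, so \textsc{Fail},
\textsc{Fence}, \textsc{Isb}, \textsc{Register} and \textsc{Assume} preserve the
invariants. Now consider an access of $\rho$ to $x$ with timestamp $t$.

\emph{\textsc{Read} with $\post$ high.} Let $\rho'$ read its last $x$-message, or $0$ if
there is none. This is always allowed. Every view that receives $\post$ becomes high in
$\rho$, and a new reservation satisfies the last alternative of (c).

\emph{\textsc{Read} with $\post$ low and $t$ high.} The load is forwarded, so
$t=\fwd(x).\tm$ and $\fwd(x).\view$ is low. Again $\rho'$ reads its last $x$-message. By
(a) and (b), this load is forwarded too, with the same value and the same $\post$. The
view $\coh(x)$ is high in $\rho$, and (c) holds as before.

\emph{\textsc{Read} with $\post$ and $t$ low.} Let $\rho'$ read $t$. In $\rho$, the
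timestamp $\fwd(x).\tm$ is $0$ or belongs to an $x$-message, and it is at most $\coh(x)$.
The premise of \textsc{Read} thus gives $\fwd(x).\tm\le t$. By (b), both runs make the
same forwarding decision, and $\rho'$ has appended no $x$-message. If $\coh(x)$ is low,
the premise is the same in both runs. If it is high, the premise in $\rho$ excludes
$x$-messages from $(t,k]$, so none follows $t$ in $\rho'$. In both cases the step is
allowed and gives the same $\post$.

\emph{\textsc{Fulfill} with $t$ low.} Here $\pre\sqcup\coh(x)<t$ is low, so this view and
the stored value agree in both runs. Let $\rho'$ fulfill $t$. The condition for
exclusives follows from (c). Invariant (b) is kept because the old $\fwd(x).\tm$ was at
most $\coh(x)$ and hence low.

\emph{\textsc{Fulfill} with $t$ high.} Let $\rho'$ promise the value it has computed and
fulfill it at once. The new timestamp exceeds all its views. The condition for exclusives
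follows from (c), because $(\xcl.\tm,k]\subseteq(\xcl.\tm,t]$ and all appended messages
belong to $\tau$. Every view that receives $t$ becomes high in $\rho$. If the new
$\fwd(x).\view$ is low, the stored values agree by (a), which gives (b).

At the end of $\rho$ no low promise is open, so $\prom'=\emptyset$.\qed
\end{proof}

The next lemma is the main step towards completeness for triples. Let $\Val$ be finite,
let $S$ have $n_S$ control states, and put
\begin{gather*}
D=|\Reg|+2|\Loc|+8,\qquad H=(|\Loc|+1)D+1,\\
N_S=n_S\,|\Val|^{|\Reg|}\,(|\Loc|+1)\,\big(H(D+1)\big)^D .
\end{gather*}

\begin{lemma}[Short runs]\label{lem:short}
Let $\Val$ be finite, and let $M$ and $ts$ be arbitrary. If $S$ has a run in $M$ from $ts$
to $ts'$ with $s$ \textsc{Fulfill} steps, then it has such a run with fewer than
$(s+1)N_S$ steps.
\end{lemma}

\begin{proof}
The \textsc{Fulfill} steps cut the run into $s+1$ segments. It suffices to show that a
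segment with at least $N_S$ steps can be shortened without changing its first and last
control and thread states. Fix such a segment. Within it, $\prom$ and $\fwd$ are constant.

We split the remaining data into two parts. The \emph{mode} consists of the control
state, the register values, and $\xcl.\loc$ or $\none$. The $D$ \emph{slots} are the
register views, all $\coh(x)$ and $\fwd(x).\view$, the six named views, and $\xcl.\tm$ and
$\xcl.\view$. The last two count as $0$ when $\xcl=\none$. Write $d(i)$ for the content of
slot $d$ after $i$ steps. Figure~\ref{fig:sem} gives two facts.
\begin{enumerate}
\item[(i)] Fix the mode, the transition of the control automaton and, for a load, the
timestamp $t$. These determine the next mode. They also determine, for each slot, a join
of old slots and possibly $t$ that gives its new content. The step stays enabled when
slots are lowered.
\item[(ii)] Successive loads of a location $x$ read non-decreasing timestamps. Indeed,
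after reading $t$ we have $\coh(x)\ge t$, so a later load of $t'<t$ would find the
$x$-message $M(t)$ in $(t',\coh(x)]$.
\end{enumerate}

\emph{Claim: if $i_1<\dots<i_h$ and $d(i_1)>\dots>d(i_h)$, then $h\le H$.}
At most $D+1$ of these timestamps are $0$ or occur in a slot at the start of the segment.
Discard them. By (i), each remaining $d(i_j)$ was read by a load among the first $i_j$
steps. Group the remaining timestamps by the location of their message, and let $d(i_j)$
be the first in the group of $x$. By (ii), no load after position $i_j$ reads an
$x$-message with a smaller timestamp. By (i), every member of the group is therefore
already held in a slot at position $i_j$. So each group has at most $D$ members, and
$h\le D+1+|\Loc|D=H$. This proves the claim.

As in Seidenberg's proof of the Erd\H{o}s--Szekeres theorem~\cite{Seid59}, let $r_d(i)$ be
the length of a longest strictly decreasing subsequence of $d(0),\dots,d(i)$ ending at
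position $i$. Then $1\le r_d(i)\le H$. If $i<j$ and $r_d(i)=r_d(j)$, then $d(i)\le d(j)$.

Let $Z$ consist of $0$ and the contents of the slots at the end of the segment, so that
$|Z|\le D+1$. Put $\lfloor t\rfloor=\max\{z\in Z\mid z\le t\}$. This map is monotone, so
$\lfloor t\sqcup t'\rfloor=\lfloor t\rfloor\sqcup\lfloor t'\rfloor$. Colour position $i$ by
its mode and by the pairs $(r_d(i),\lfloor d(i)\rfloor)$ for all slots $d$. There are at
most $N_S$ colours, so two positions $i<j$ have the same colour. They have the same mode,
and
\begin{equation}\label{eq:sim}
d(i)\le d(j)\quad\text{and}\quad\lfloor d(i)\rfloor=\lfloor d(j)\rfloor
\qquad\text{for all slots }d.
\end{equation}

Delete the steps between $i$ and $j$. From position $i$, replay the steps that followed
$j$, reading the same timestamps. By (i), each replayed step is enabled and the modes stay
equal. Both relations in~\eqref{eq:sim} are preserved by joins, so they continue to hold
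between the new run and the old one. At the end, a slot holds some $z\in Z$ in the old run
and some $z'\le z$ in the new run. Since $z=\lfloor z\rfloor=\lfloor z'\rfloor\le z'$, we
get $z'=z$. The shorter segment thus ends in the same state.\qed
\end{proof}

\subsection{Soundness}

\begin{lemma}[Exactness of symbolic steps]\label{lem:exact}
Fix $\cE$, a thread $\tau$, a statement $st$ and a rule of Fig.~\ref{fig:sem}. A state
results from a state in $\sem\cE$ by such a step of $\tau$ if and only if it lies in
$\sem{\cE'}$ for a symbolic step $\cE\xrightarrow{st}_\tau\cE'$ by that rule.
\end{lemma}

\begin{proof}
For any map $\psi$ from events to timestamps and any views $V,V'$ we have
\begin{align*}
\psi(V\cup V')&=\psi(V)\sqcup\psi(V'),\\
\psi(V)<t&\iff\psi(d)<t\text{ for all }d\in V\qquad(t>0),\\
\free(L,t,\psi(V))&\iff\free(L,t,\psi(d))\text{ for all }d\in V.
\end{align*}
Moreover, a timestamp $t\in M_\tau$ is an open promise of $\psi(\sigma)(\tau)$ exactly when
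$t\ne\psi(d)$ for all $d\in\ff$.

Let $\psi$ embed $\cE$ in $M$, and consider a symbolic step to $\cE'$. If the step has a
fresh event, let $\psi'$ extend $\psi$ by sending it to a message equal to its label.
Otherwise let $\psi'=\psi$. By the facts above, $\psi'$ satisfies the added constraints
exactly when the concrete rule is enabled in $\psi(\sigma)$ with $t=\psi'(e)$ and, for a
load, with the chosen result of the test $t=\fwd(x).\tm$. In that case the concrete step
produces $\psi'(\sigma')$.

Every embedding of $\cE'$ is such an extension of an embedding of $\cE$, which proves
``if''. For ``only if'', take a concrete step from $(M,\psi(\sigma))$. For a load with
$t=\psi(\fwd(x).\tm)$, choose $e=\fwd(x).\tm$. Its label is $M(t)$, or it is $e_\ini$ if
$t=0$. For any other load of $t=0$, choose $e=e_\ini$. For all remaining loads and for
fulfillments, choose a fresh $e$ with label $M(t)$ and put $\psi'(e)=t$. The other rules
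involve no choice.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
We use induction on the derivation. \textsc{Atom} is sound by Lemma~\ref{lem:exact}.
\textsc{Skip}, \textsc{Sequence}, \textsc{Choice} and \textsc{Iterate} follow from the
definition of paths. \textsc{Union} and \textsc{Consequence} follow from the definition of
validity. A run changes neither the memory nor the state of another thread. This gives
\textsc{Joint} and, with~\eqref{eq:par}, \textsc{Parallel}.

The states in $\sem\Ini$ are those in which each thread $\tau$ has the state
$ts_\ini[\prom\mapsto M_\tau]$. The second statement therefore follows from
Lemma~\ref{lem:first}.\qed
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:outline}
If symbolic steps of $\tau$ along a path of $S$ take $\cE$ to $\cE'$, then there is a proof
outline $\trip{\cE}{S}{\cE'}$.
\end{lemma}

\begin{proof}
We use induction on $S$. The base cases are \textsc{Skip} and \textsc{Atom}. A path of
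$S_1+S_2$ is a path of some $S_i$. A path of $S_1;S_2$ splits into paths of $S_1$ and
$S_2$. A path of $S_1^*$ splits into $k$ paths of $S_1$, whose outlines we combine by
\textsc{Skip}, \textsc{Sequence} and \textsc{Iterate}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:final}]
Let $(M,\vec{ts})$ be final. By Lemma~\ref{lem:first} it is closed, and each $S_i$ has a
run in $M$ from a state of $\sem\Ini$ to $\vec{ts}(\tau_i)$. Applying
Lemma~\ref{lem:exact} to each step gives symbolic steps along the same path, from $\Ini$ to
some $\cE_i$ with $(M,\vec{ts}(\tau_i))\in\sem{\cE_i}$. Now apply Lemma~\ref{lem:outline}
and~\eqref{eq:par}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:post}]
Let $C=S_1\|\dots\|S_n$. Start with a member of $P$. For $i=1,\dots,n$ in turn, apply
symbolic steps of $\tau_i$ along a path of $S_i$ of length less than $(s+1)N_{S_i}$, using
\textsc{Fulfill} at most $s$ times. Let $\Post_s(P,C)$ be the set of all results, up to the
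names of fresh events. There are finitely many such paths and finitely many choices at
each step, since $\Val$ and $\Tid$ are finite. So this set is finite and computable.

By Lemma~\ref{lem:exact}, it denotes exactly the states to which $C$ leads from $\sem P$
by runs that obey both bounds. By Lemma~\ref{lem:short}, the bound on length excludes no
state. This proves part~1.

Let $\cE'\in\Post_s(P,C)$ arise from $\cE\in P$. Lemma~\ref{lem:outline} and \textsc{Joint}
give $\trip{\cE}{C}{\cE'}$, and \textsc{Consequence} gives $\trip{P}{C}{\cE'}$. One use of
\textsc{Union} proves part~2.\qed
\end{proof}

We use the following classical result~\cite{Buchi60}: from a first-order sentence about
finite words, with order and letter predicates, one can compute a finite automaton
accepting its models.

\begin{lemma}\label{lem:regular}
Let $\Val$ be finite. States can be encoded injectively as words over a finite alphabet so
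that each $\sem P$ is an effectively regular language. In particular,
$\sem P\subseteq\sem Q$ is decidable.
\end{lemma}

\begin{proof}
Encode $(M,\vec{ts})$ by a word with positions $0,\dots,|M|$. Position $t$ carries $M(t)$,
or $\ini$ if $t=0$. It also carries the names of all views and $\tm$ fields equal to $t$,
and a bit saying whether $t$ is an open promise. Position $0$ further carries the register
values, the flags $\fwd(x).\ex$, and $\xcl.\loc$ or $\none$ for each thread.

The encodings of $\sem\cE$ are defined by a sentence with one existential variable for
each event. It checks the data at position $0$, the labels, the flows and the separations
directly, and each restriction with one universal quantifier. It says that each view $V$
marks exactly the largest position in $V\cup\{e_\ini\}$, and that each $\tm$ field marks
exactly the position of its event. Finally, it says that the open promises are exactly the
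messages of threads in $\Theta$ that are not at the position of a fulfilled event. For an
assertion, take the disjunction of these sentences.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $s$ bound the number of events of each structure in $Q$. In every state of $\sem Q$,
each thread $\tau$ has $|M_\tau\setminus\prom|\le s$. Each \textsc{Fulfill} step adds an
element to $M_\tau\setminus\prom$, and no step of a run removes one. Any run into such a
state thus has at most $s$ \textsc{Fulfill} steps. By Theorem~\ref{thm:post},
\[
\trip PCQ\text{ is valid}\iff\sem Q\subseteq\sem{\Post_s(P,C)}.
\]
The right side is decidable by Lemma~\ref{lem:regular}. If it holds, the triple follows
from $\trip{P}{C}{\Post_s(P,C)}$ by \textsc{Consequence}. The converse is
Theorem~\ref{thm:sound}. Derivations can be checked because the only conditions that are
not syntactic are the inclusions in \textsc{Consequence}.

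If $P=P_1\|\dots\|P_n$, put $Q_i=\Post_s(P_i,S_i)$. By~\eqref{eq:par} and
Theorem~\ref{thm:post}, the assertions $Q_1\|\dots\|Q_n$ and $\Post_s(P,C)$ denote the same
set. This gives the last statement.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:ref}]
Let $O(S)$ be the set of pairs of a memory and register values that occur in states of
$\sem{\Post_s(\Ini,S)}$ with $\prom=\emptyset$. By Lemma~\ref{lem:regular} and closure under
projection, it is effectively regular. It suffices to show that $S$ refines $S'$ exactly
when $O(S)\subseteq O(S')$.

If the inclusion holds, refinement follows from Lemma~\ref{lem:first} by keeping the runs
of the other threads. Conversely, take a pair in $O(S)$ with memory $M$. Let each other
thread write its messages of $M$ in order, by plain stores with constant addresses and
values. These threads have runs in $M$ that fulfill all their promises. By
Lemma~\ref{lem:first}, the pair occurs in a final state of $S$ in this context. Refinement
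and the same lemma put it in $O(S')$.\qed
\end{proof}

\subsection{Limits of Completeness}

\begin{proof}[of Theorem~\ref{thm:limits}]
Let $x\ne y$ be locations. In both parts, the components of a symbolic state that we do not
mention are as in $\Ini$.

\emph{Part 1.} Let $W$ be a deterministic counter program with input register $a$, built
from increments, decrements and tests. The set of such programs that halt on every input is
not recursively enumerable. Let $S$ be
\[
\kw{store}\,[y]\,1;\ \kw{dmb};\ a:=\kw{load}\,[x];\ W;\ \kw{asm}\,(a=a),
\]
followed by $b:=(a\ne a)$ for every register $b$. Let $\cE$ have no constraints and one
event $e{:}\msg{y}{1}{\tau}$ besides $e_\ini$. Put $\ff=\{e\}$ and
$\fwd(y)=(e,\emptyset,\mathsf{false})$. Let every register be $0@\{e\}$, and let $\coh(x)$,
$\coh(y)$, $\vw{rOld}$, $\vw{wOld}$, $\vw{rNew}$, $\vw{wNew}$ and $\vw{CAP}$ be $\{e\}$.

Consider a state of $\sem\cE$ with $\psi(e)=t$. A run that reaches it must fulfill $t$, so
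its load has $\pre=t$. Since the final $\vw{rOld}$ is $t$, the load must read the last
$x$-message before $t$, or the initial value if there is none. Let $\kappa$ be the value
read. During $W$, the view of $a$ stays $t$ and all views stay at most $t$. If $W$ halts,
the remaining statements produce exactly the required state. So the state is reached if
and only if $W$ halts on $\kappa$. Every $\kappa\in\mathbb N$ occurs for some state of
$\sem\cE$. Hence the triple is valid if and only if $W$ halts on every input.

\emph{Part 2.} It is undecidable whether a rational relation
$R\subseteq\{0,1\}^*\times\{0,1\}^*$ contains all pairs~\cite{FR68}. Since membership is
decidable, the non-universal relations are recursively enumerable, and so the universal
ones are not. We may assume $R\neq\emptyset$. Write $R$ as a regular expression over the
pairs $(\kappa,\varepsilon)$ and $(\varepsilon,\kappa)$. Replace these by
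$\kw{store}\,[x]\,\kappa$ and $\kw{store}\,[y]\,\kappa$ to obtain a program $S_R$, and let
\[
S=S_R;\ \kw{store}\,[x]\,0;\ \kw{store}\,[y]\,0.
\]
Let $\cE$ have events $d{:}\msg{x}{0}{\tau}$ and $e{:}\msg{y}{0}{\tau}$, with $d\flow e$ and
$d\rstr{x}e$. Declare the messages of $\tau$ up to $e$ to be the fulfilled ones. Put
$\coh(x)=\{d\}$, $\coh(y)=\vw{wOld}=\{e\}$, $\fwd(x)=(d,\emptyset,\mathsf{false})$ and
$\fwd(y)=(e,\emptyset,\mathsf{false})$.

For a state of $\sem\cE$, let $w_x$ list the values of the $x$-messages of $\tau$ before
$\psi(d)$, and let $w_y$ list those of its $y$-messages before $\psi(e)$. Here
$\Loc=\{x,y\}$, so these messages and the two at $\psi(d)$ and $\psi(e)$ are all the
fulfilled ones. Every store of $S$ has $\pre=0$. The only ordering requirement on a run is
therefore that it fulfills the messages of each location in increasing order. So the state
is reached if and only if $(w_x,w_y)\in R$. Every pair of words occurs for some state of
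$\sem\cE$. Hence the triple is valid if and only if $R$ is universal.\qed
\end{proof}

\end{document}
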